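\documentclass[a4paper,11pt,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, scale=0.8, centering]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Tn}{\bbT^d_N}
\newcommand{\dd}{\mathrm d}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
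\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A short proof of the hydrodynamic limit of the Schelling model\\ with Glauber and Kawasaki perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schelling model of segregation on a discrete torus, perturbed by spontaneous flips and by fast exchanges. Using the relative entropy method, Barret and Torri proved that its density follows a reaction-diffusion equation with a discontinuous reaction term when the neighborhoods grow at most logarithmically. We give a short and self-contained proof of their theorem. Its only probabilistic estimate is a second moment bound for one Fourier mode of the configuration. The proof applies to all neighborhoods with diverging cardinality and radius $o(N)$, and to all initial laws associated with the initial profile. It also yields the existence of the solution of the limit equation. Uniqueness follows from an integration by parts.
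\end{abstract}

\section{Introduction}

In the segregation model of Schelling \cite{S71}, agents of two types occupy the sites of a lattice, and an agent is satisfied when at least a fraction $T$ of its neighbors share its type. Unsatisfied agents move or are replaced, and one asks which patterns appear on large scales. For a version with macroscopic neighborhoods, Holden and Sheffield \cite{HS20} obtained an integro-differential equation as a scaling limit.

The present paper concerns the variant studied by Barret and Torri \cite{BT}. It lives on a torus of side $N$ and has three mechanisms:
\begin{enumerate}[(1)]
\item an unsatisfied agent switches type at rate $1$, provided that the switch satisfies it;
\item every agent switches type at a constant rate $\beta$;
\item adjacent agents are exchanged at a rate of order $N^2$.
\end{enumerate}
With a fixed neighborhood, this is one of the Glauber--Kawasaki systems of De Masi, Ferrari and Lebowitz \cite{DFL86}, and the hydrodynamic equation has a polynomial reaction term. When the number $K_N$ of neighbors diverges, the reaction term has jumps, and the Cauchy problem may have several solutions. The main result of \cite{BT}, Theorem 3.1 there, gives well-posedness and the hydrodynamic limit on a short time interval, for initial profiles that cross the jump levels transversally.

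The proof in \cite{BT}, the only earlier one that we know of, compares the law of the process with a product measure driven by a discretized equation. It extends the entropy estimates of Jara and Menezes \cite{JM18} and of Funaki and Tsunoda \cite{FT19} to growing neighborhoods, by means of flows and sub-Gaussian bounds. The discretized equation is then studied through a comparison principle, gradient bounds for the discrete heat kernel and a local central limit theorem. A further approximation gives a solution of the limit equation.

\medskip
None of these tools is needed below. Our method rests on two observations. First, the drift at a site depends on the spin at that site, \emph{in an affine way}, and on the average spin in its neighborhood. To pass to the limit, it is therefore enough that the spins converge weakly and that the averages converge strongly. There is no need to describe the local law of the process. Second, the exchanges damp each Fourier mode at a rate comparable to the rate at which they inject noise into it. The noise in every mode thus has second moment at most $N^{-d}$, and by Parseval's identity the noise in the averages has second moment at most $1/K_N$. What remains is a deterministic compactness argument. The size of the neighborhood never enters a Gronwall inequality, so the logarithmic restriction of \cite{BT} disappears.

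Several ingredients come from earlier work. Mild formulations of lattice reaction-diffusion systems, and the Ornstein--Uhlenbeck structure of their noise, were exploited by Kotelenez \cite{K86} and Blount \cite{B91,B94} for models in which a cell may hold many particles. Proposition \ref{prop:noise} is an estimate of that type. Flandoli, Leimbach and Olivera \cite{FLO} use a mild formulation in a similar spirit to obtain strong compactness of mollified empirical measures of Brownian particles. Differential inclusions are the usual limits of Markov chains with discontinuous drift, see \cite{GG12}. From \cite{BT} we take the relaxed form of the limit equation and the contraction scheme for uniqueness, which is adapted there from work of Gianni and of Deguchi. In that scheme, we replace the covering of the level sets by local graphs with a standard integration by parts (Lemma \ref{lem:tube}).

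The model is defined in the next section. The theorem is stated in Section \ref{sec:results}, which ends with a plan of the proof.

\section{The model}

\subsection{Configurations}

Let $d\ge1$, $N\ge3$, $\Tn=(\bbZ/N\bbZ)^d$ and $\Omega_N=\{0,1\}^{\Tn}$. The set $B_N=\bbZ^d\cap(-N/2,N/2]^d$ is a system of representatives of $\Tn$. The neighborhood of the origin is a non-empty set $\cV_N\subset B_N\setminus\{0\}$, with cardinality $K_N$ and radius $\ell_N=\max_{j\in\cV_N}|j|$. For $\eta\in\Omega_N$ and $i\in\Tn$, put
\[
\rho_i(\eta)=\frac1{K_N}\sum_{j\in\cV_N}\eta_{i+j},
\qquad
r_i(\eta)=\eta_i\rho_i(\eta)+(1-\eta_i)(1-\rho_i(\eta)).
\]
Thus $r_i$ is the fraction of neighbors that agree with the agent at $i$. Given $T\in[0,1]$, the Schelling flip rate is
\[
c_i(\eta)=\ind{r_i(\eta)<T,\ r_i(\eta)\le 1-T}.
\]
We write $p_0=\min(T,1-T)$, and $Q=\{p_0,1-p_0\}$ for the set of thresholds. Note that
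\begin{equation}\label{eq:c}
\ind{r_i<p_0}\le c_i\le\ind{r_i\le p_0}.
\end{equation}

\subsection{Generator and drift}

Let $\alpha>0$ and $\beta\ge0$. We denote by $(\eta^N(t))_{t\ge0}$ the Markov chain on $\Omega_N$ with generator
\begin{equation}\label{eq:gen}
\cL_Nf(\eta)=\sum_{i\in\Tn}(c_i(\eta)+\beta)\big(f(\eta^i)-f(\eta)\big)
+\alpha N^2\sum_{|i-j|=1}\big(f(\eta^{ij})-f(\eta)\big).
\end{equation}
Here $\eta^i$ is $\eta$ with the spin at $i$ flipped, and $\eta^{ij}$ is $\eta$ with the spins at $i$ and $j$ exchanged. The second sum is over ordered pairs, so each bond has rate $2\alpha N^2$.

Let $W_i(\eta)=\eta_i+(1-2\eta_i)c_i(\eta)\in\{0,1\}$ be the spin at $i$ after a Schelling update, and let $\lambda=1+2\beta$. With $(\Delta\eta)_i=\sum_{j:|j-i|=1}(\eta_j-\eta_i)$, we have
\begin{equation}\label{eq:drift}
\cL_N\eta_i=2\alpha N^2(\Delta\eta)_i-\lambda\eta_i+\beta+W_i(\eta).
\end{equation}
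Applying \eqref{eq:c} in the two cases $\eta_i=0$ and $\eta_i=1$ gives
\begin{equation}\label{eq:sandwich}
F_-(\eta_i,\rho_i)\le W_i\le F_+(\eta_i,\rho_i),
\end{equation}
where
\[
F_-(z,p)=z\ind{p>p_0}+(1-z)\ind{p>1-p_0},\qquad
F_+(z,p)=z\ind{p\ge p_0}+(1-z)\ind{p\ge1-p_0}.
\]

\section{Main results}\label{sec:results}

Let $\bbT^d=(\bbR/\bbZ)^d$. The empirical measure of the process is
\[
\pi^N_t=\frac1{N^d}\sum_{i\in\Tn}\eta^N_i(t)\,\delta_{i/N}.
\]
We write $\langle\cdot,\phi\rangle$ for the integral of $\phi$ against a measure or a density on $\bbT^d$.

\begin{assumption}\label{ass1}
As $N\to\infty$, $K_N\to\infty$ and $\ell_N/N\to0$.
\end{assumption}

\begin{assumption}\label{ass2}
There is a continuous $u_0:\bbT^d\to[0,1]$ such that $\langle\pi^N_0,\phi\rangle\to\langle u_0,\phi\rangle$ in probability for every $\phi\in C(\bbT^d)$.
\end{assumption}

\begin{remark}
Both assumptions hold in the setting of \cite{BT}. There the neighborhood has diameter $O((\log N)^{1/d})$. Two conventions of that paper are not repeated in its numbered assumptions: $K_N\to\infty$ (see its Sections 1 and 6), and $\cV_N/N$ shrinks to the origin (see its Appendix B). The initial law in \cite{BT} has relative entropy $O(N^{d-\epsilon_0})$ with respect to a product measure whose profile converges uniformly to $u_0$. This implies Assumption \ref{ass2}, by Lemma \ref{lem:initial}.
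\end{remark}

The limit equation is
\begin{equation}\label{eq:pde}
\partial_tu=2\alpha\Delta u+\beta(1-2u)+g_\infty(u),\qquad u(0)=u_0,
\end{equation}
with $g_\infty(p)=(1-p)\ind{1-p<p_0}-p\ind{p\le p_0}$. Define $h_\pm(p)=F_\pm(p,p)$ for $p\in\bbR$. Then $0\le h_-\le h_+\le1$. Outside $Q$ the two functions agree, and on each component of $\bbR\setminus Q$ they are equal to one of $0$, $p$, $1$. Since $h_-(p)=p+g_\infty(p)$, Equation \eqref{eq:pde} reads
\[
\partial_tu=2\alpha\Delta u-\lambda u+\beta+h_-(u).
\]
Let $S_t=e^{-\lambda t}e^{2\alpha t\Delta}$ be the semigroup of its linear part.

\begin{definition}\label{def:sol}
A function $u$ on $[0,\tau]\times\bbT^d$ is a \emph{relaxed solution} of \eqref{eq:pde} if
\begin{equation}\label{eq:mild}
u(t)=S_tu_0+\int_0^tS_{t-s}\big(\beta+w(s)\big)\,\dd s,\qquad 0\le t\le\tau,
\end{equation}
for some measurable $w$ such that $h_-(u)\le w\le h_+(u)$ almost everywhere. It is a \emph{solution} if moreover $w=h_-(u)$ almost everywhere.
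\end{definition}

After the change of variable $v=2u-1$, relaxed solutions are exactly the mild solutions of the subdifferential inclusion in \cite[Definition 6.1]{BT}. We prove existence in the smaller class of solutions, and uniqueness in the larger class of relaxed solutions.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{ass1} and \ref{ass2} hold, and suppose that
\begin{equation}\label{eq:regular}
u_0\in C^1(\bbT^d)\qquad\text{and}\qquad\nabla u_0(x)\ne0\ \text{ whenever }u_0(x)\in Q.
\end{equation}
Then there is $\tau>0$ such that \eqref{eq:pde} has a solution $u$ on $[0,\tau]$, and $u$ is the only relaxed solution on this interval. For all $t\in[0,\tau]$, $\phi\in C(\bbT^d)$ and $\epsilon>0$,
\begin{equation}\label{eq:conv}
\lim_{N\to\infty}\bbP\Big(\big|\langle\pi^N_t,\phi\rangle-\langle u(t),\phi\rangle\big|>\epsilon\Big)=0.
\end{equation}
\end{theorem}

This contains \cite[Theorem 3.1]{BT}, where $\nabla u_0$ is also required to be Lipschitz.

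\subsection{Organisation of the paper}

Section \ref{sec:fourier} splits each Fourier mode of the process into a drift part and a noise part, and bounds the noise. Section \ref{sec:pde} treats uniqueness for \eqref{eq:pde}. In Section \ref{sec:conv} we show that trajectories with vanishing noise converge, along a subsequence, to a relaxed solution. Existence and Theorem \ref{thm:main} follow. The Appendix checks Assumption \ref{ass2} for the initial laws of \cite{BT}.

\section{The Fourier method}\label{sec:fourier}

For $k\in\bbZ^d$, let $\chi_k(x)=\exp(-2\pi\sqrt{-1}\,k\cdot x)$. We set
\[
\hat f(k)=\frac1{N^d}\sum_{i\in\Tn}f_i\,\chi_k(i/N)\quad\text{for $f$ on }\Tn,
\qquad
\hat f(k)=\int_{\bbT^d}f\chi_k\quad\text{for $f$ on }\bbT^d.
\]
A lattice function $f$ is identified with the step function $x\mapsto f_{\lfloor Nx\rfloor}$, but $\hat f$ then always denotes its discrete transform. By Parseval's identity, the $L^2(\bbT^d)$ norm of this step function satisfies $\|f\|_2^2=\sum_{k\in B_N}|\hat f(k)|^2$. If $|f|\le1$, the two notions of Fourier coefficient differ by $O(|k|/N)$. Hence a uniformly bounded sequence of lattice functions $f^N$ converges weakly to $f$ in $L^2(\bbT^d)$ if and only if $\hat f^N(k)\to\hat f(k)$ for every $k$.

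Two multipliers appear. The operator $\lambda-2\alpha N^2\Delta$ multiplies $\hat f(k)$ by
\[
\gamma^N_k=\lambda+8\alpha N^2\sum_{n=1}^d\sin^2(\pi k_n/N).
\]
Since $|\sin\pi y|\ge2|y|$ for $|y|\le\frac12$, we have
\begin{equation}\label{eq:gamma}
\gamma^N_k\ge32\alpha|k|^2\quad(k\in B_N),
\qquad
\lim_{N\to\infty}\gamma^N_k=\gamma_k:=\lambda+8\pi^2\alpha|k|^2.
\end{equation}
The averaging map $\eta\mapsto\rho(\eta)$ multiplies $\hat\eta(k)$ by $a^N_k=K_N^{-1}\sum_{j\in\cV_N}\chi_k(-j/N)$, and
\begin{equation}\label{eq:a}
|a^N_k|\le1,\qquad\sum_{k\in B_N}|a^N_k|^2=\frac{N^d}{K_N},\qquad\lim_{N\to\infty}a^N_k=1.
\end{equation}
The identity is the orthogonality of characters, and the limit follows from $\ell_N/N\to0$.

Write $\rho^N(t)=\rho(\eta^N(t))$ and $w^N(t)=W(\eta^N(t))$. For $k\in B_N$, we decompose
\[
\hat\eta^N(t,k)=m^N(t,k)+\xi^N(t,k),
\]
where the drift part is
\begin{equation}\label{eq:m}
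m^N(t,k)=e^{-\gamma^N_kt}\,\hat\eta^N(0,k)+\int_0^te^{-\gamma^N_k(t-s)}\big(\beta\ind{k=0}+\hat w^N(s,k)\big)\,\dd s.
\end{equation}
The noise carried by the averages $\rho^N(t)$ is measured by
\[
R_N(t)=\sum_{k\in B_N}\big|a^N_k\,\xi^N(t,k)\big|^2.
\]

\begin{proposition}\label{prop:noise}
For every initial law and every $t\ge0$, we have $\bbE R_N(t)\le 1/(2K_N)$.
\end{proposition}

\begin{proof}
Fix $k\in B_N$ and write $\gamma=\gamma^N_k$. By \eqref{eq:drift} and Dynkin's formula,
\[
M(t)=\hat\eta^N(t,k)-\hat\eta^N(0,k)-\int_0^t\big(-\gamma\,\hat\eta^N(s,k)+\beta\ind{k=0}+\hat w^N(s,k)\big)\,\dd s
\]
is a complex martingale. Variation of constants gives $\xi^N(t,k)=\int_0^te^{-\gamma(t-s)}\,\dd M(s)$.

The predictable quadratic variation of $M$ grows at a rate equal to the sum, over all transitions, of the transition rate times the squared modulus of the jump of $\hat\eta(k)$. There are $N^d$ possible flips. Each has rate at most $1+\beta\le\lambda$ and a jump of modulus $N^{-d}$. There are $N^d$ bonds in direction $n$. Each has rate $2\alpha N^2$ and a jump of modulus at most $2N^{-d}|\sin(\pi k_n/N)|$. The sum is therefore at most
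\[
N^{-d}\Big(\lambda+8\alpha N^2\sum_{n=1}^d\sin^2(\pi k_n/N)\Big)=N^{-d}\gamma.
\]
By It\^o's isometry,
\[
\bbE|\xi^N(t,k)|^2\le N^{-d}\gamma\int_0^te^{-2\gamma(t-s)}\,\dd s\le\frac1{2N^d}.
\]
Multiply by $|a^N_k|^2$, sum over $k\in B_N$, and use \eqref{eq:a}.
\end{proof}

For $\tau>0$, we collect all the random errors in one functional of the trajectory on $[0,\tau]$:
\[
Z_N(\tau)=\sum_{k\in\bbZ^d}2^{-|k|}\big|\hat\eta^N(0,k)-\hat u_0(k)\big|+R_N(\tau)+\int_0^\tau R_N(t)\,\dd t.
\]
Since $\hat\eta^N(0,k)=\langle\pi^N_0,\chi_k\rangle$, the first sum tends to $0$ in mean, by Assumption \ref{ass2} and dominated convergence. Together with Proposition \ref{prop:noise} and $K_N\to\infty$, this gives
\begin{equation}\label{eq:Z}
\lim_{N\to\infty}\bbE Z_N(\tau)=0.
\end{equation}

\section{Uniqueness for the reaction-diffusion equation}\label{sec:pde}

In this section, constants depend only on $u_0$, $d$, $\alpha$, $\beta$ and $T$.

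\begin{proposition}\label{prop:unique}
Assume \eqref{eq:regular}. There is $\tau_0>0$ such that, for every $\tau\le\tau_0$, Equation \eqref{eq:pde} has at most one relaxed solution on $[0,\tau]$, and any relaxed solution on $[0,\tau]$ is a solution.
\end{proposition}

We have $S_tf(x)=e^{-\lambda t}\,\bbE f(x+\sqrt{4\alpha t}\,G)$, with $G$ a standard Gaussian vector. So $S_t$ preserves positivity and commutes with derivatives. Differentiating the Gaussian density gives, for bounded measurable $f$,
\begin{equation}\label{eq:heat}
\|S_tf\|_\infty\le\|f\|_\infty,\qquad\|\partial_{x_n}S_tf\|_\infty\le(4\alpha t)^{-1/2}\|f\|_\infty.
\end{equation}
In \eqref{eq:mild} we have $0\le w\le1$. Therefore, if $u_0\in C^1(\bbT^d)$, every relaxed solution is bounded and satisfies $u(t)\in C^1(\bbT^d)$ and
\begin{equation}\label{eq:C1}
\|u(t)-u_0\|_{C^1}\le\|S_tu_0-u_0\|_{C^1}+C(t+\sqrt t).
\end{equation}
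The right-hand side does not depend on $u$, and it tends to $0$ with $t$.

Let $D(p)=\dist(p,Q)$. The next lemma says that the heat kernel gives little mass to the region where $u$ is close to a threshold.

\begin{lemma}\label{lem:tube}
Assume \eqref{eq:regular}. There are $\tau_1\in(0,1]$ and $C_1<\infty$ such that every relaxed solution $u$ on $[0,\tau]$, with $\tau\le\tau_1$, satisfies
\[
\big\|S_r\ind{D(u(s))\le\epsilon}\big\|_\infty\le\frac{C_1\epsilon}{\sqrt r}
\qquad\text{for all }s\in[0,\tau],\ r\in(0,1],\ \epsilon>0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:regular}, the continuous function $D(u_0)+|\nabla u_0|^2$ is positive on $\bbT^d$. Approximating $\nabla u_0$ uniformly, we find a smooth vector field $X$ and a constant $c>0$ with $D(u_0)+X\cdot\nabla u_0\ge3c$. By \eqref{eq:C1}, we can choose $\tau_1$ so that
\begin{equation}\label{eq:transversal}
D(u(s))+X\cdot\nabla u(s)\ge2c\qquad\text{on }\bbT^d,\text{ for }s\le\tau\le\tau_1.
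\end{equation}
If $\epsilon>c/2$, the claim holds as soon as $C_1\ge2/c$. Let then $\epsilon\le c/2$, and put
\[
\psi(p)=\big(2-D(p)/\epsilon\big)_+,\qquad\Psi(p)=\int_{-\infty}^p\psi(q)\,\dd q.
\]
The function $\Psi$ is $C^1$, with $0\le\Psi\le8\epsilon$, and $\psi\ge1$ on $\{D\le\epsilon\}$. Wherever $\psi(u(s))>0$ we have $D(u(s))<c$, hence $X\cdot\nabla u(s)\ge c$ by \eqref{eq:transversal}. It follows that
\[
c\,\ind{D(u(s))\le\epsilon}\le\psi(u(s))\,X\cdot\nabla u(s)=\dive\big(\Psi(u(s))X\big)-\Psi(u(s))\dive X.
\]
Apply $S_r$ and move the divergence outside of it. By \eqref{eq:heat}, the right-hand side becomes at most $8\epsilon\big(d\,\|X\|_\infty(4\alpha r)^{-1/2}+\|\dive X\|_\infty\big)$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unique}]
Choose $\tau_0\in(0,\tau_1]$ with $\tau_0+2C_1\sqrt{\tau_0}<1$. Let $u$ and $u'$ be relaxed solutions on $[0,\tau]$, $\tau\le\tau_0$, with sources $w$ and $w'$. Suppose that $\epsilon:=\sup_{[0,\tau]\times\bbT^d}|u-u'|$ is positive. At a point where $D(u)>\epsilon$, the values of $u$ and $u'$ lie in the same component of $\bbR\setminus Q$, on which $h_-=h_+$ is $1$-Lipschitz. Hence
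\[
|w-w'|\le\epsilon+\ind{D(u)\le\epsilon}\qquad\text{almost everywhere.}
\]
By \eqref{eq:mild} and Lemma \ref{lem:tube},
\[
\epsilon\le\sup_{t\le\tau}\int_0^t\Big(\epsilon+\frac{C_1\epsilon}{\sqrt{t-s}}\Big)\dd s\le\big(\tau_0+2C_1\sqrt{\tau_0}\big)\epsilon<\epsilon,
\]
which is absurd. So $u=u'$.

Finally, letting $\epsilon\downarrow0$ in Lemma \ref{lem:tube} gives $S_1\ind{u(s)\in Q}=0$. Thus $\{u(s)\in Q\}$ is Lebesgue negligible for each $s$, and $w=h_-(u)$ almost everywhere.
\end{proof}

\section{Convergence of the trajectories}\label{sec:conv}

The quantities $m^N$, $\xi^N$, $R_N$ and $Z_N$ make sense for any piecewise constant path in $\Omega_N$. The following statement about such paths is deterministic, and it does not require \eqref{eq:regular}.

\begin{proposition}\label{prop:compact}
Let $\tau>0$. For $N$ in an infinite set, let $\eta^N:[0,\tau]\to\Omega_N$ be a piecewise constant path, and suppose that $Z_N(\tau)\to0$ along these paths. Then there is a relaxed solution $u$ on $[0,\tau]$ such that, along a subsequence, $\eta^N(\tau)\to u(\tau)$ weakly in $L^2(\bbT^d)$.
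\end{proposition}

\begin{proof}
\emph{Step 1: weak convergence.} Passing to a subsequence, we may assume that $w^N$ converges weakly in $L^2([0,\tau]\times\bbT^d)$ to a function $w$ with values in $[0,1]$. Since $Z_N(\tau)\to0$, we may also assume that $R_N(t)\to0$ for all $t$ in a set $I\subset(0,\tau]$ that has full measure and contains $\tau$.

Define $u$ from $w$ by \eqref{eq:mild}. Its Fourier coefficients are
\[
\hat u(t,k)=e^{-\gamma_kt}\,\hat u_0(k)+\int_0^te^{-\gamma_k(t-s)}\big(\beta\ind{k=0}+\hat w(s,k)\big)\,\dd s.
\]
Compare this with \eqref{eq:m}. We have $\gamma^N_k\to\gamma_k$, $\hat\eta^N(0,k)\to\hat u_0(k)$, and $w^N\to w$ weakly. Hence
\begin{equation}\label{eq:mconv}
m^N(t,k)\to\hat u(t,k)\qquad\text{for all }t\in[0,\tau],\ k\in\bbZ^d.
\end{equation}
Let $t\in I$. As $a^N_k\to1$ and $R_N(t)\to0$, we get $\xi^N(t,k)\to0$ for each $k$. So $\hat\eta^N(t,k)$ and $\hat\rho^N(t,k)=a^N_k\hat\eta^N(t,k)$ both tend to $\hat u(t,k)$. In other words, $\eta^N(t)$ and $\rho^N(t)$ converge weakly to $u(t)$. It remains to show that $h_-(u)\le w\le h_+(u)$.

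\smallskip
\emph{Step 2: strong convergence of the averages.} Let $t\in I$ and $L\ge1$, and put $b=32\alpha L^2$. By \eqref{eq:gamma}, $\gamma^N_k\ge b$ for $k\in B_N$ with $|k|>L$. Applying Minkowski's inequality and Parseval's identity to \eqref{eq:m}, we obtain
\[
\Big(\sum_{k\in B_N,\,|k|>L}|m^N(t,k)|^2\Big)^{1/2}
\le e^{-bt}\|\eta^N(0)\|_2+\int_0^te^{-b(t-s)}\|w^N(s)\|_2\,\dd s
\le e^{-bt}+\frac1b.
\]
Since $\hat\rho^N=a^Nm^N+a^N\xi^N$ and $|a^N_k|\le1$, it follows that
\[
\|\rho^N(t)\|_2\le\Big(\sum_{k\in B_N,\,|k|\le L}|m^N(t,k)|^2\Big)^{1/2}+e^{-bt}+\frac1b+R_N(t)^{1/2}.
\]
Let $N\to\infty$, using \eqref{eq:mconv}, and then $L\to\infty$. This gives $\limsup_N\|\rho^N(t)\|_2\le\|u(t)\|_2$. Together with the weak convergence, it shows that $\rho^N(t)\to u(t)$ strongly in $L^2(\bbT^d)$.

\smallskip
\emph{Step 3: the reaction term.} By Steps 1 and 2 and dominated convergence in $t$, we have $\eta^N\to u$ weakly and $\rho^N\to u$ strongly in $L^2([0,\tau]\times\bbT^d)$. Along a further subsequence, $\rho^N\to u$ almost everywhere. From \eqref{eq:sandwich},
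\[
F_-(\eta^N,u)-\sum_{q\in Q}\ind{\rho^N\le q<u}\ \le\ w^N\ \le\ F_+(\eta^N,u)+\sum_{q\in Q}\ind{u<q\le\rho^N}.
\]
The two sums are bounded and tend to $0$ almost everywhere. The functions $F_\pm(\eta^N,u)$ are affine in $\eta^N$, with bounded coefficients that do not depend on $N$. They therefore converge weakly to $F_\pm(u,u)=h_\pm(u)$. Inequalities pass to weak limits, so $h_-(u)\le w\le h_+(u)$ almost everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $\tau=\tau_0$, as given by Proposition \ref{prop:unique}. For each $N$, pick a realization of the process for which $Z_N(\tau)\le\bbE Z_N(\tau)$. By \eqref{eq:Z}, Proposition \ref{prop:compact} applies to these paths and provides a relaxed solution $u$ on $[0,\tau]$. By Proposition \ref{prop:unique}, $u$ is a solution, and it is the only relaxed solution on $[0,t]$ for each $t\le\tau$.

For $t=0$, \eqref{eq:conv} is Assumption \ref{ass2}. Let $t\in(0,\tau]$, and call $A_N$ the event in \eqref{eq:conv}. Suppose that $\bbP(A_N)\ge\kappa>0$ for infinitely many $N$. For each such $N$, the event $A_N$ contains a realization with
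\[
Z_N(t)\le\bbE\big[Z_N(t)\,\big|\,A_N\big]\le\kappa^{-1}\,\bbE Z_N(t),
\]
and the right-hand side tends to $0$ by \eqref{eq:Z}. Apply Proposition \ref{prop:compact} to these realizations, on $[0,t]$. The relaxed solution that it provides must be $u$, so $\eta^N(t)\to u(t)$ weakly along a subsequence. As $\phi$ is uniformly continuous, $\langle\pi^N_t,\phi\rangle\to\langle u(t),\phi\rangle$ along that subsequence. This contradicts the definition of $A_N$. \qed

\begin{remark}
Condition \eqref{eq:regular} was used only through Proposition \ref{prop:unique}. Without it, the same argument shows that relaxed solutions exist on every interval $[0,\tau]$, and that \eqref{eq:conv} holds at every time $t$ for which the relaxed solution on $[0,t]$ is unique. Some condition is needed for uniqueness: \cite[Section 6.2]{BT} exhibits several solutions starting from a constant profile equal to a threshold.
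\end{remark}

\appendix

\section{The initial condition}

The relative entropy of $\mu$ with respect to $\upsilon$ is $\cH(\mu\,|\,\upsilon)=\int\log\frac{\dd\mu}{\dd\upsilon}\,\dd\mu$. The following standard lemma serves only to compare our hypotheses with those of \cite{BT}.

\begin{lemma}\label{lem:initial}
Let $u_0\in C(\bbT^d)$, and let $u^N_0:\Tn\to[0,1]$ satisfy $\max_i|u^N_0(i)-u_0(i/N)|\to0$. Let $\upsilon^N$ be the product of Bernoulli laws with parameters $u^N_0(i)$. If the law $\mu^N_0$ of $\eta^N(0)$ satisfies $\cH(\mu^N_0\,|\,\upsilon^N)=o(N^d)$, then Assumption \ref{ass2} holds.
\end{lemma}

\begin{proof}
Let $\phi\in C(\bbT^d)$ with $|\phi|\le1$, let $\epsilon>0$, and set
\[
E_N=\Big\{\eta:\ \Big|N^{-d}\sum_{i\in\Tn}\big(\eta_i-u^N_0(i)\big)\phi(i/N)\Big|>\epsilon\Big\}.
\]
Hoeffding's inequality gives $\upsilon^N(E_N)\le2\exp(-2\epsilon^2N^d)$. By the entropy inequality \cite[Appendix 1, Proposition 8.2]{KL99},
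\[
\mu^N_0(E_N)\le\frac{\log2+\cH(\mu^N_0\,|\,\upsilon^N)}{\log\big(1+1/\upsilon^N(E_N)\big)}\longrightarrow0.
\]
Since $N^{-d}\sum_iu^N_0(i)\phi(i/N)\to\langle u_0,\phi\rangle$, the lemma follows.
\end{proof}

\end{document}
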